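\documentclass{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\def\gg{\mathfrak{g}}
\def\hh{\mathfrak{h}}
\def\nn{\mathfrak{n}}
\def\bb{\mathfrak{b}}
\def\Ad{\operatorname{Ad}}

\begin{document}

\title[Symplectic leaves and square roots of minors]
{On symplectic leaves and square roots of minors in standard
complex semisimple Poisson-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kogan--Zelevinsky description of the symplectic
leaves of a simply connected complex semisimple group with its standard
Poisson-Lie structure. A leaf is the image of a covering obtained by
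extracting square roots of minors, and this covering is connected because the
minors have simple zeros. No twist map, factorization theorem or toric chart
is needed. As an application, we obtain a short proof of the formula for the
Poisson brackets of twisted minors.
\end{abstract}


\maketitle

\section{Introduction}

Let $G$ be a connected and simply connected complex semisimple group, with the
standard Poisson-Lie structure. Its symplectic leaves are the connected
components of the fibers of certain maps from double Bruhat cells to tori
\cite{hl,hkkr,r,y}. M.~Kogan and A.~Zelevinsky \cite[Theorem~2.3]{kz} found
explicit equations for these components. The purpose of this paper is to give
a simpler proof of their theorem (Theorem~\ref{th:leaves} below).

The difficulty is to show that the set $S^{u,v}$ given by these equations is
connected. In \cite{kz} this is done by finding a dense torus in $S^{u,v}$. The
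torus depends on a double reduced word, and its construction rests on the main
results of S.~Fomin and A.~Zelevinsky on the twist map and the factorization
problem \cite[Theorems~1.2, 1.6, 1.9, 1.10]{fz}. J.-H.~Lu and V.~Mouquin
\cite{lm2} take the theorem as an input and extend it to groups that are not
simply connected. Lu, Mouquin and S.~Yu \cite[Appendices~C, D]{lmy} prove a
generalization to generalized double Bruhat cells, by way of Poisson
isomorphisms with torus extensions of open parts of generalized Schubert cells.

We do not construct any coordinates on $S^{u,v}$. Its equations amount to
extracting square roots of some polynomials $F_i$ on an affine space. Each
$F_i$ is essentially a principal minor restricted to a translate of the big
cell. If it is not constant, then it has a simple zero at which the other $F_j$
do not vanish. A small loop around this zero changes the sign of one square
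root and of no other, and connectedness follows. The argument uses only the
Bruhat decomposition and highest weight vectors. We also prove directly the
description of the leaves as components of fibers, so no earlier result on the
leaves of $G$ or on double Bruhat cells is assumed.

Several ingredients are known. Our computation of the tangent spaces to the
leaves is an infinitesimal version of the method of M.~Semenov-Tian-Shansky
\cite{sts}; see \cite{lm1} for a general theory. The parametrization in
Lemma~\ref{lem:param} is a redundant variant of the map in
\cite[Proposition~3.1]{fz}, versions of which are also used in
\cite{lmi,lmy}. The simple vanishing of a principal minor along a Bruhat
divisor is classical. Our contribution is the observation that this fact can
replace the toric charts (whose existence, \cite[Proposition~2.4]{kz}, we
neither use nor reprove).

The same tools give the second main result of \cite{kz}, on the brackets of
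twisted minors (Theorem~\ref{th:brackets}). Following \cite{hkkr,kz}, we use
that multiplication is a Poisson map. We cut a group element into just three
factors, and only the middle one contributes. For another approach to these
minors and their Poisson geometry, see \cite{lmi}.

Section~\ref{sec:results} contains the notation and the statements.
Theorem~\ref{th:leaves} is proved in Section~\ref{sec:leaves}, and
Theorem~\ref{th:brackets} in Section~\ref{sec:brackets}.

\section{Main results}
\label{sec:results}

\subsection{Bruhat cells and principal minors}

Let $\gg=\nn_-\oplus\hh\oplus\nn$ be a triangular decomposition of the Lie
algebra of $G$, and write $\xi=\xi_-+\xi_0+\xi_+$ accordingly. Let $N_-,H,N$ be
the corresponding subgroups, and let $B=HN$ and $B_-=HN_-$, with Lie algebras
$\bb$ and $\bb_-$. For $i=1,\dots,r$ we have the simple root $\alpha_i$, the
fundamental weight $\omega_i$, the simple reflection $s_i$ in the Weyl group
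$W$, and the canonical embedding $\varphi_i:SL_2\to G$. Since $G$ is simply
connected, the characters $a\mapsto a^{\omega_i}$ are coordinates on the torus
$H$. We write $a^w=w^{-1}aw$, so that $(a^w)^\gamma=a^{w\gamma}$.

Put $\bar s_i=\varphi_i\mat{0}{-1}{1}{0}$. If $w=s_{i_1}\cdots s_{i_\ell}$ has
length $\ell=\ell(w)$, then
$$
\bar w=\bar s_{i_1}\cdots\bar s_{i_\ell},\qquad
\dot w=\bar s_{i_1}^{\,-1}\cdots\bar s_{i_\ell}^{\,-1}
=\bigl(\overline{w^{-1}}\bigr)^{-1}
$$
are representatives of $w$ that depend only on $w$. We use the following
standard facts (see \cite{sp} and \cite[Section~2]{fz}).

\begin{enumerate}
\item[(A)] The varieties $N$ and $N_-$ are affine spaces, and all their
$W$-conjugates lie in $N_-N$. Multiplication identifies $N_-\times H\times N$
with a dense open subset $G_0$ of $G$. We write $x=[x]_-[x]_0[x]_+$ for
$x\in G_0$.

\item[(B)] Each of the families $BwB$, $B_-wB_-$ and $B_-wB$, for $w\in W$, is a
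partition of $G$. The cell $B_-wB$ has codimension $\ell(w)$.

\item[(C)] Let $\eta_i$ be a highest vector of the irreducible $G$-module with
highest weight $\omega_i$, and let $\eta_i^*$ be the lowest vector of the dual
module with $\eta_i^*(\eta_i)=1$. If $w\omega_i=\omega_i$, then $\bar w$ and
$\dot w$ fix both vectors (they are products of the $\bar s_j^{\,\pm1}$ with
$j\neq i$). The \emph{principal minor} $\Delta_i(x)=\eta_i^*(x\eta_i)$ satisfies
$$
\Delta_i(b_-xb)=[b_-]_0^{\omega_i}\,\Delta_i(x)\,[b]_0^{\omega_i}
\qquad (b_-\in B_-,\ b\in B),
$$
and $G_0$ is the set where none of the $\Delta_i$ vanishes.
\end{enumerate}

\subsection{The standard Poisson-Lie structure}

Fix positive numbers $d_i$ symmetrizing the Cartan matrix $(a_{ij})$. Let
$(\cdot,\cdot)$ be the invariant form on $\gg$ for which
$(\alpha_i,\alpha_j)=d_ia_{ij}$; we use it to identify $\hh^*$ with $\hh$. For
$\xi\in\gg$, we denote by $\xi x$ and $x\xi$ its right and left translates in
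$T_xG$. The gradients $\nabla f,\nabla'f\in\gg$ of a holomorphic function at $x$
are given by $df(\xi x)=(\nabla f,\xi)$ and $df(x\xi)=(\nabla'f,\xi)$. Put
$R\xi=\xi_+-\xi_-$. The \emph{standard Poisson-Lie structure} is
\begin{equation}
\label{eq:bracket}
\{f_1,f_2\}=(R\nabla f_1,\nabla f_2)-(R\nabla'f_1,\nabla'f_2).
\end{equation}
This is the structure of \cite{kz}, with the same sign and normalization (see
\cite[Section~2.1]{lmi}). For instance, on $SL_2$ it gives
$\{x_{12},x_{11}\}=d_1x_{11}x_{12}$.

Let $V_x\subset T_xG$ consist of the values at $x$ of the Hamiltonian vector
fields $\{f,\cdot\}$. The \emph{symplectic leaves} are the maximal connected
integral manifolds of the distribution $V$. They partition $G$, and every
connected submanifold whose tangent spaces are the $V_x$ is an open subset of
a leaf.

\subsection{Symplectic leaves}

For $u,v\in W$, let $G^{u,v}=BuB\cap B_-vB_-$ be the \emph{double Bruhat cell}.
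Define $h:BuB\to H$ and $h':B_-vB_-\to H$ by
$$
h(x)=[\bar u^{-1}x]_0,\qquad h'(x)=\bigl([x\overline{v^{-1}}]_0\bigr)^v .
$$
By (A), these are well defined regular maps, and
\begin{equation}
\label{eq:h}
h(n\bar ub)=[b]_0,\qquad h'(n_-\dot vb_-)=[b_-]_0
\end{equation}
for $n\in N$, $b\in B$, $n_-\in N_-$ and $b_-\in B_-$. Let
$$
H^{u,v}=\{(a^u)^{-1}a^v: a\in H\},\qquad
I=I(u,v)=\{i: u\omega_i=v\omega_i=\omega_i\}.
$$
Thus $H^{u,v}$ is a subtorus with Lie algebra $(u^{-1}-v^{-1})\hh$, on which
the characters $\omega_i$ with $i\in I$ are trivial. Finally, set
\begin{align*}
\tilde S^{u,v}&=\{x\in G^{u,v}: h(x)h'(x)\in H^{u,v}\},\\
S^{u,v}&=\{x\in\tilde S^{u,v}: h(x)^{\omega_i}=1\text{ for all }i\in I\}.
\end{align*}

\begin{theorem}[{\cite[Theorem~2.3]{kz}}]
\label{th:leaves}
Each $S^{u,v}$ is a symplectic leaf of $G$. The symplectic leaves of $G$ are
exactly the translates $S^{u,v}\cdot a$ with $u,v\in W$ and $a\in H$.
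\end{theorem}

\begin{corollary}[{\cite[Corollary~2.5]{kz}}]
\label{cor:components}
The set $\tilde S^{u,v}$ has $2^{|I|}$ connected components.
\end{corollary}

\subsection{Poisson brackets of twisted minors}

The notation of this subsection is used only in Section~\ref{sec:brackets}.
Let $\theta$ be the involutive automorphism of $G$ that inverts $H$ and
exchanges $\varphi_i\mat{1}{t}{0}{1}$ with $\varphi_i\mat{1}{0}{t}{1}$. It
exchanges $N$ with $N_-$, and $\bar w$ with $\dot w$. The \emph{twist} of
$x\in G^{u,v}$ is
\begin{equation}
\label{eq:twist}
x'=(\sigma^{-1}x\tau^{-1})^\theta,\qquad\text{where}\quad
\sigma=\bar u\,[\bar u^{-1}x]_-,\quad \tau=[x\dot v^{-1}]_+\,\dot v .
\end{equation}
For $\gamma=w_1\omega_i$ and $\delta=w_2\omega_i$, the \emph{twisted minor}
$M_{\gamma,\delta}$ is the function $\Delta_i(\bar w_1^{-1}x'\bar w_2)$ on
$G^{u,v}$; it depends only on $\gamma$ and $\delta$ \cite{fz}. A factorization
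in $W$ is \emph{reduced} if the lengths of the factors add up to the length of
the product.

\begin{theorem}[{\cite[Theorem~2.6]{kz}}]
\label{th:brackets}
Let $u=u_1u_2u_3$ and $v=v_1v_2v_3$ be reduced factorizations, let $\lambda$
and $\mu$ be fundamental weights, and put
$$
\gamma=(u_2u_3)^{-1}\lambda,\quad \delta=v_1\lambda,\quad
\gamma'=u_3^{-1}\mu,\quad \delta'=v_1v_2\mu .
$$
Then on $G^{u,v}$, and so on each of its leaves,
$$
\{M_{\gamma,\delta},M_{\gamma',\delta'}\}
=\bigl((\gamma,\gamma')-(\delta,\delta')\bigr)
M_{\gamma,\delta}M_{\gamma',\delta'} .
$$
\end{theorem}

To obtain the bracket of the minors $M_k$ and $M_{k'}$ of \cite{kz} for
$k\leq k'$, cut the double reduced word just before the positions $k$ and $k'$.
A position larger than $\ell(u)+\ell(v)$ corresponds to a cut at the end of the
word.

\section{Proofs of Theorem~\ref{th:leaves} and Corollary~\ref{cor:components}}
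\label{sec:leaves}

Let $\chi:G^{u,v}\to H/H^{u,v}$ send $x$ to the class of $h(x)h'(x)$. By
(\ref{eq:h}),
\begin{equation}
\label{eq:chi}
\chi(xa)=\chi(x)\,a^2\qquad(a\in H).
\end{equation}
We begin with a direct proof of the description of the leaves found in
\cite{hl,r,y}.

\begin{proposition}
\label{pr:fibers}
The symplectic leaves of $G$ are the connected components of the fibers of the
maps $\chi$, for all $u,v\in W$.
\end{proposition}

\begin{proof}
Since $\bb+\bb_-=\gg$, the orbits $BuB$ and $B_-vB_-$ meet transversally. Hence
$G^{u,v}$ is smooth, and $T_xG^{u,v}$ consists of the vectors
\begin{equation}
\label{eq:tangent}
X=px-xp'=qx-xq'\qquad(p,p'\in\bb,\ \ q,q'\in\bb_-).
\end{equation}
By (\ref{eq:h}), we have $h(bxb')=[b]_0^u\,h(x)\,[b']_0$ for $b,b'\in B$, and
similarly for $h'$. Thus
\begin{equation}
\label{eq:dh}
d\log h\,(X)=u^{-1}p_0-p'_0,\qquad d\log h'(X)=v^{-1}q_0-q'_0 .
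\end{equation}
For a given $X$, the components $p_0$ and $q_0$ can be prescribed arbitrarily.
Indeed, if $x\in n\bar uB$ with $n\in N$, and $\zeta\in\hh$, then
$\Ad_n\zeta\in\zeta+\nn$ and $(\Ad_n\zeta)x\in x\bb$. So we may add
$\Ad_n\zeta$ to $p$ and adjust $p'$. The same argument applies to $q$.

By (\ref{eq:bracket}), the space $V_x$ consists of the vectors
$(R\xi)x-x(R\xi')$ with $\xi x=x\xi'$; here $\xi=\nabla f$ and
$\xi'=\nabla'f$. The map $\xi\mapsto(p,q)=(R\xi+\xi,R\xi-\xi)$ is a bijection
from $\gg$ onto the set of pairs in $\bb\oplus\bb_-$ with $p_0+q_0=0$. Apply it
to $\xi$ and to $\xi'$. The condition $\xi x=x\xi'$ becomes the second equality
in (\ref{eq:tangent}). Hence $V_x$ consists of the vectors that have a
presentation (\ref{eq:tangent}) with
\begin{equation}
\label{eq:balanced}
p_0+q_0=0,\qquad p'_0+q'_0=0 .
\end{equation}

For such a vector, (\ref{eq:dh}) gives $d\log(hh')(X)=(u^{-1}-v^{-1})p_0$, so
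$d\chi(X)=0$. Conversely, let $d\log(hh')(X)=(u^{-1}-v^{-1})\zeta$ with
$\zeta\in\hh$. Choose a presentation with $p_0=\zeta$ and $q_0=-\zeta$. Then
(\ref{eq:dh}) forces $p'_0+q'_0=0$, so (\ref{eq:balanced}) holds. Therefore
$V_x=\ker d_x\chi$.

By (\ref{eq:chi}), the map $\chi$ is a submersion, so each component of a fiber
is an open subset of a leaf. These components partition $G$, and the leaves are
connected. Hence each component is a whole leaf.
\end{proof}

Now fix $u$ and $v$. For a point $z=(n_-,n)$ of the affine space
$Z=N_-\times N$, put
$$
\psi(z)=\dot v^{-1}n_-^{-1}n\,\bar u,\qquad F_i(z)=\Delta_i(\psi(z)).
$$
By (A), the map $(z,a)\mapsto\psi(z)a$ identifies $Z\times H$ with the dense
open subset $\Omega=\dot v^{-1}G_0\bar u$ of $G$, and we have
\begin{equation}
\label{eq:F}
\Delta_i(\psi(z)a)=F_i(z)\,a^{\omega_i}.
\end{equation}
Let $Z_0=\psi^{-1}(G_0)=\{z: F_i(z)\neq0\text{ for all }i\}$. Since $\Omega$
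meets $G_0$, this Zariski open subset of $Z$ is nonempty, and so it is dense
and connected.

\begin{lemma}
\label{lem:param}
The formula
\begin{equation}
\label{eq:pi}
\pi(z,a)=n\,\bar u\,[\psi(z)]_+^{-1}\,a
=n_-\dot v\,[\psi(z)]_-[\psi(z)]_0\,a
\end{equation}
defines a surjective regular map $\pi:Z_0\times H\to G^{u,v}$. If $x=\pi(z,a)$,
then $h(x)=a$ and $h'(x)=[\psi(z)]_0\,a$.
\end{lemma}

\begin{proof}
The two expressions agree by the definition of $\psi$. The first lies in $BuB$
and the second in $B_-vB_-$, and (\ref{eq:h}) gives the values of $h$ and $h'$.
If $x=n\bar ub=n_-\dot vb_-$ is any point of $G^{u,v}$, then
$\psi(z)=b_-b^{-1}\in G_0$ and $x=\pi(z,[b]_0)$.
\end{proof}

\begin{lemma}
\label{lem:zero}
If $i\in I$, then $F_i=1$. If $i\notin I$, then there is a point of $Z$ at which
$F_i=0$, $dF_i\neq0$, and $F_j\neq0$ for all $j\neq i$.
\end{lemma}

\begin{proof}
For $i\in I$, (C) gives $F_i(z)=\Delta_i(n_-^{-1}n)=1$. Conversely, suppose that
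$F_i$ is constant. By (\ref{eq:F}), the matrix coefficient
$$
g\mapsto\Delta_i(\dot v^{-1}g\bar u)=(\dot v\eta_i^*)(g\,\bar u\eta_i)
$$
then depends only on $[g]_0$ for $g\in G_0$. So it is right $N$-invariant and
left $N_-$-invariant on $G$. Since the module is irreducible, $N$ fixes
$\bar u\eta_i$ and $N_-$ fixes $\dot v\eta_i^*$. Hence
$u\omega_i=v\omega_i=\omega_i$, that is, $i\in I$.

Thus for $i\notin I$ the polynomial $F_i$ is not constant, and so it has a zero.
By (\ref{eq:F}), the zeros of $\Delta_i$ in $\Omega$ form a nonempty
hypersurface. This hypersurface misses $G_0$, so by (B) it contains a point $g$
of some cell $B_-s_kB$ of codimension one. The Gaussian decomposition in $SL_2$
gives
$$
\Delta_j\bigl(\varphi_k\mat{t}{-1}{1}{0}\bigr)=
\begin{cases} t&\text{if }j=k,\\ 1&\text{if }j\neq k.\end{cases}
$$
So at $\bar s_k$ we have $\Delta_k=0$, $d\Delta_k\neq0$, and $\Delta_j\neq0$ for
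$j\neq k$. By (C), the same holds at every point of $B_-s_kB$. It follows that
$k=i$. Writing $g=\psi(z)a$, we see from (\ref{eq:F}) that $z$ is the required
point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:leaves}]
Use the coordinates $y_i=a^{-\omega_i}$ on $H$. By Lemma~\ref{lem:param}, the
point $\pi(z,a)$ lies in $\tilde S^{u,v}$ if and only if, for some
$c\in H^{u,v}$,
$$
y_i^2=c^{-\omega_i}F_i(z)\qquad(i=1,\dots,r).
$$
For $i\in I$ this equation reads $y_i^2=1$. So $h^{\omega_i}=\pm1$ on
$\tilde S^{u,v}$ for $i\in I$, and $S^{u,v}$ is open and closed in the fiber
$\tilde S^{u,v}$ of $\chi$. Moreover, $S^{u,v}$ is a continuous image of
$$
Y=\bigl\{(z,c,(y_i)_{i\notin I}):\ z\in Z_0,\ c\in H^{u,v},\
y_i^2=c^{-\omega_i}F_i(z)\text{ for }i\notin I\bigr\}.
$$
This is a finite unramified covering of the connected manifold
$Z_0\times H^{u,v}$. The sign changes $\varepsilon_i:y_i\mapsto-y_i$ generate a
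group that acts transitively on its fibers.

We claim that $Y$ is connected. For $i\notin I$, take a small holomorphic disc
in $Z$, centered at the point given by Lemma~\ref{lem:zero}, on which $F_i$ is a
coordinate and no other $F_j$ vanishes. A circle around the center lies in
$Z_0$. Along it, $F_i$ winds once around $0$, and every other $F_j$ has winding
number zero. So every lift of this circle to $Y$, with $c$ fixed, joins a point
to its image under $\varepsilon_i$. A connected component of $Y$ maps onto the
base, so it contains such a lift. It is therefore stable under every
$\varepsilon_i$, and must be all of $Y$.

Thus $S^{u,v}$ is nonempty and connected. So it is a component of a fiber of
$\chi$, and it is a leaf by Proposition~\ref{pr:fibers}. By (\ref{eq:chi}), its
right translates by $H$ are leaves as well. They cover $G^{u,v}$, because $Y$
maps onto $Z_0$ and $\pi(z,a)=\pi(z,e)a$. Hence there are no other leaves.
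\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
The signs $h^{\omega_i}=\pm1$ for $i\in I$ cut $\tilde S^{u,v}$ into $2^{|I|}$
open and closed subsets. Each of them has the form $S^{u,v}\cdot a$ with
$a^2=e$, and so it is nonempty and connected.
\end{proof}

\begin{example}
{\rm Let $G=SL_2$ and $u=v=s_1$, so that $H^{u,v}$ is trivial and $S^{u,v}$ is
given by $x_{12}=x_{21}\neq0$. For $n_-=\mat{1}{0}{s}{1}$ and
$n=\mat{1}{t}{0}{1}$, we find $F_1=st-1$. The covering $Y$ is the surface
$y^2=st-1\neq0$, and its map to $S^{u,v}$ is
$(s,t,y)\mapsto y^{-1}\mat{t}{1}{1}{s}$.}
\end{example}

\section{Proof of Theorem~\ref{th:brackets}}
\label{sec:brackets}

By Proposition~\ref{pr:fibers}, every double Bruhat cell is a Poisson
submanifold of $G$. In this section, $h(g)$ and $h'(g)$ always refer to the
cell that contains $g$. We first record the well known brackets of these
functions.

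\begin{lemma}
\label{lem:hh}
For any weights $\lambda$ and $\mu$, we have on $G^{u,v}$
$$
\{h^\lambda,h^\mu\}=\{h'^\lambda,h'^\mu\}=0,\qquad
\{\log h'^\lambda,\log h^\mu\}=(u^{-1}v\lambda-\lambda,\mu).
$$
\end{lemma}

\begin{proof}
As we have seen, the Hamiltonian vector field of a function $f$ has a
presentation (\ref{eq:tangent}) with $p_0=-q_0=(\nabla f)_0$ and
$p'_0=-q'_0=(\nabla'f)_0$. By (\ref{eq:h}), the pair
$((\nabla f)_0,(\nabla'f)_0)$ equals $(u\lambda,\lambda)$ if $f$ is a local
extension of $\log h^\lambda$, and $(v\lambda,\lambda)$ if $f$ is a local
extension of $\log h'^\lambda$. Now apply (\ref{eq:dh}).
\end{proof}

We need a few more standard facts on the Bruhat decomposition \cite{sp}. Put
$N_w=N\cap wN_-w^{-1}$. Then $BwB=N_w\bar wB$ and $B_-wB_-=B_-N_w\dot w$. For a
reduced factorization $w=w_1w_2$, we have $N_w=N_{w_1}\cdot w_1N_{w_2}w_1^{-1}$,
and also $\bar w_1N\bar w_2\subset N\bar wN$ and
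$\dot w_1N_-\dot w_2\subset N_-\dot wN_-$.

Let $u=u_1u_2$ and $v=v_1v_2$ be reduced, and let $g_j\in G^{u_j,v_j}$. The last
two inclusions and (\ref{eq:h}) show that $g_1g_2\in G^{u,v}$ and
\begin{equation}
\label{eq:h-product}
h(g_1g_2)=h(g_1)^{u_2}h(g_2),\qquad h'(g_1g_2)=h'(g_1)^{v_2}h'(g_2).
\end{equation}
The next lemma is a two-factor analogue of the monomial formula
\cite[(1.21)]{fz}.

\begin{lemma}
\label{lem:product}
The products $g_1g_2$ are dense in $G^{u,v}$. For every fundamental weight
$\lambda$,
$$
M_{u_2^{-1}\lambda,\,v_1\lambda}(g_1g_2)
=h(g_1)^{-\lambda}\,h'(g_2)^{-v_2^{-1}\lambda}.
$$
\end{lemma}

\begin{proof}
A generic $z\in Z$ lies in the set $Z_0$ both for $(u,v)$ and for $(u_1,v_1)$.
For such $z$, (\ref{eq:pi}) provides a point
$g_1\in n\bar u_1B\cap n_-\dot v_1B_-$, and then
$g_1^{-1}\pi(z,a)\in G^{u_2,v_2}$ for all $a\in H$. Density now follows from
Lemma~\ref{lem:param}.

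Let $x=g_1g_2$, and let $\sigma$ and $\tau$ be as in (\ref{eq:twist}). Write
$g_1=\sigma_1b$ and $bg_2\in\sigma_2B$, with $b\in B$ and
$\sigma_j\in N_{u_j}\bar u_j$. Then $x\in\sigma_1\sigma_2B$ and
$\sigma_1\sigma_2\in N_u\bar u\subset\bar uN_-$, so $\sigma=\sigma_1\sigma_2$.
Similarly, write $g_2=b_-\tau_2$ and $g_1b_-\in B_-\tau_1$, with $b_-\in B_-$ and
$\tau_j\in N_{v_j}\dot v_j$. Then $x\in B_-\tau_1\tau_2$ and
$\tau_1\tau_2\in N_v\dot v$, so $\tau=\tau_1\tau_2$. Therefore
$$
\bar u_2\,\sigma^{-1}x\tau^{-1}\,\dot v_1
=(\bar u_2\sigma_2^{-1})\,b\,b_-\,(\tau_1^{-1}\dot v_1)
\in N\,[b]_0[b_-]_0\,N_- .
$$
Applying $\theta$, we get $\dot u_2x'\bar v_1\in N_-([b]_0[b_-]_0)^{-1}N$. Since
$\dot u_2$ is the inverse of $\overline{u_2^{-1}}$, the twisted minor equals
$[b]_0^{-\lambda}[b_-]_0^{-\lambda}$. It remains to note that $[b]_0=h(g_1)$ and
$[b_-]_0^{v_2}=h'(g_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:brackets}]
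Since $G$ is a Poisson-Lie group, the multiplication map
$$
G^{u_1,v_1}\times G^{u_2,v_2}\times G^{u_3,v_3}\to G^{u,v}
$$
is Poisson. Its image is dense by Lemma~\ref{lem:product}, applied twice, so we
may compute the bracket on the product. Apply Lemma~\ref{lem:product} to
$g_1(g_2g_3)$ and to $(g_1g_2)g_3$, and use (\ref{eq:h-product}). This gives
\begin{align*}
M_{\gamma,\delta}(g_1g_2g_3)^{-1}
&=h(g_1)^{\lambda}\cdot h'(g_2)^{v_2^{-1}\lambda}\cdot
h'(g_3)^{(v_2v_3)^{-1}\lambda},\\
M_{\gamma',\delta'}(g_1g_2g_3)^{-1}
&=h(g_1)^{u_2\mu}\cdot h(g_2)^{\mu}\cdot h'(g_3)^{v_3^{-1}\mu}.
\end{align*}
By Lemma~\ref{lem:hh}, the first and third factors contribute nothing to the
bracket of the logarithms, and the second contributes
$$
(u_2^{-1}\lambda-v_2^{-1}\lambda,\,\mu)=(\gamma,\gamma')-(\delta,\delta').
$$
This proves the theorem.
\end{proof}

\end{document}
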